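\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{example}{section}
\newtheorem{remark}{Remark}

\newcommand{\Fun}{\mathbb{F}_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\HQ}{\mathbf{H}_Q}
\newcommand{\Hall}{\mathbf{H}^{\mathrm{all}}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
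\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title{Relations in Hall algebras of quivers over $\mathbb{F}_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szczesny constructed a homomorphism $\rho:\U(\n_+)\to\HQ$ from the positive part of a Kac-Moody enveloping algebra to the Hall algebra of representations of a quiver $Q$ over $\Fun$. We show that its kernel does not depend on the orientation. For connected $Q$, the map is injective exactly in types $A$ and affine $A$, and surjective exactly for trees. When $Q$ has no multiple edges, we prove that the kernel is finitely generated if and only if $Q$ has at most one cycle. We give minimal generators when there is no cycle, or a single cycle of length at least five.
\end{abstract}

\maketitle

\section{Introduction}

Linear algebra over the field with one element replaces vector spaces by finite pointed sets, and linear maps by partial bijections. Szczesny \cite{Sz} developed the representation theory of quivers in this setting. Let $Q$ be a finite quiver without self-loops, with vertex set $I$ and underlying graph $\Qb$. The Hall algebra $\HQ$ consists of the finitely supported complex functions on isomorphism classes of nilpotent representations of $Q$ over $\Fun$, with
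\[
(f\cdot g)(M)=\sum_{L\subset M}f(M/L)\,g(L),\qquad \Delta(f)(M,N)=f(M\oplus N).
\]
Let $\n_+$ be the positive part of the symmetric Kac-Moody algebra of $\Qb$. It is generated by elements $e_i$, $i\in I$, subject to the Serre relations. The main theorem of \cite{Sz} states that sending $e_i$ to the class of the simple representation $S_i$ defines a Hopf algebra homomorphism
\[
\rho:\U(\n_+)\longrightarrow \HQ .
\]

Over a finite field the corresponding map is injective, by the work of Ringel and Green \cite{R,G}. Thus the quantum Serre relations present the subalgebra generated by the simple representations. Over $\Fun$ there can be further relations, and our aim is to describe them.

Suppose that $j_1,\dots,j_d$ are distinct, pairwise non-adjacent neighbours of a vertex $i$. We call
\begin{equation}\label{star}
[\,e_i,\ \ad(e_{j_1})\cdots\ad(e_{j_d})\,e_i\,]\in\n_+
\end{equation}
a \emph{star element with $d$ rays}. Cycles always refer to the unoriented graph unless we say otherwise. Our main result is the following.

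\begin{theorem}\label{main}
Let $Q$ be a connected quiver without self-loops.
\begin{enumerate}
\item The kernel of $\rho$ depends only on $\Qb$. The map $\rho$ is injective if and only if $\Qb$ is of type $A$ or affine type $A$. It is surjective if and only if $\Qb$ is a tree.
\end{enumerate}
Suppose in addition that $\Qb$ has no multiple edges.
\begin{enumerate}
\setcounter{enumi}{1}
\item The two-sided ideal $\Ker\rho$ is finitely generated if and only if $\Qb$ has at most one cycle.
\item If $\Qb$ is a tree, or has a single cycle and that cycle has length at least $5$, then the star elements with an odd number $d\geq3$ of rays form a minimal generating set of $\Ker\rho$.
\end{enumerate}
\end{theorem}

So in the presence of two cycles, no finite list of relations can be added to the Serre relations to present the image of $\rho$. Parts (2) and (3) do not cover multiple edges; see section \ref{further}.

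It was shown in \cite{Sz} that $\rho$ is an isomorphism in type $A$, injective for the equi-oriented cycle, and surjective for trees. The kernel was computed there for $D_4$. We know of no earlier computation of a non-zero kernel beyond this case. Jun and Sistko \cite{JS1,JS2} described representations over $\Fun$ by windings. They proved that $\HQ$ is independent of the orientation for trees, and compared the orientations in affine type $A$. Jun, Kim and Sistko \cite{JKS} treated quivers with one cycle. They showed that the Hall Lie algebra is generated by tree modules, and that its quotient by the other indecomposables is independent of the orientation. Gorsky and Li \cite{GL} have recently realized the Hall algebras of tree quivers through subword complexes. For the Hall algebra $\Hall_Q$ of all representations, nilpotent or not, we prove independence of the orientation in general.

\begin{theorem}\label{fourier}
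If $Q$ and $Q'$ have the same underlying graph, there is a graded Hopf algebra isomorphism $\Hall_Q\to\Hall_{Q'}$ fixing each $[S_i]$.
\end{theorem}

Several of our tools come from elsewhere. The reduction to trees uses the cyclic inclusion-exclusion of Boussicault and F\'eray \cite{BF,F}. Our complex of windings is a variant of Kontsevich's graph complexes \cite{Ko}. It is built from chessboard complexes, whose rational homology was found by Friedman and Hanlon \cite{FH}. The evaluation of trees in section \ref{cocycle} is an odd version of the elementary Hamiltonians of numerical analysis \cite{BCM,MM}. The odd Laplacian and the integral used there belong to the Batalin-Vilkovisky formalism \cite{Sch}.

Section \ref{windings} recalls windings and proves Theorem \ref{fourier}. In section \ref{trees} we reduce the study of $\rho$ to a Lie algebra of trees, which section \ref{complex} places inside a complex. Part (1) of Theorem \ref{main} is proved in section \ref{inj}. Section \ref{onecycle} treats quivers with at most one cycle. Section \ref{cocycle} constructs a family of $2$-cocycles, and section \ref{twocycles} uses them to detect infinitely many independent relations when there are two cycles. Section \ref{further} lists some open questions.

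\section{Windings and change of orientation}\label{windings}

We write $h'$ and $h''$ for the source and target of an edge $h$.

\begin{definition}
A \emph{winding} is a finite quiver $\Gamma$ with a map to $Q$, such that two distinct edges over the same edge of $Q$ never share a vertex. A \emph{slot} of $\Gamma$ is a pair $(v,h)$, where $v$ is a vertex of $\Gamma$ and $h$ is an edge of $Q$ at the image of $v$. The slot is \emph{free} if no edge over $h$ meets $v$.
\end{definition}

A representation over $\Fun$ gives a winding, whose vertices are its non-zero elements and whose edges record its maps. This is a bijection on isomorphism classes \cite{JS1,JS2}. Indecomposable representations correspond to connected windings, and nilpotent ones to windings without oriented cycles. The Hall product becomes
\begin{equation}\label{prod}
(f\cdot g)(\Gamma)=\sum_{A}\Big(\prod_\epsilon c_\epsilon(A)\Big)\,f(\Gamma|_{A^c})\,g(\Gamma|_A).
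\end{equation}
Here $A$ runs over all sets of vertices of $\Gamma$, and $\epsilon$ over the edges between $A$ and its complement $A^c$. The weight $c_\epsilon(A)$ is $1$ if $\epsilon$ points into $A$, and $0$ otherwise. Extension by zero makes $\HQ$ a Hopf subalgebra of $\Hall_Q$.

\begin{proof}[Proof of Theorem \ref{fourier}]
Let $Q'$ be obtained from $Q$ by reversing a set $E_0$ of edges. Identify windings over $Q$ and over $Q'$ by reversing the edges over $E_0$. For a set $S$ of edges of $\Gamma$ over $E_0$, let $\Gamma_S$ be obtained by deleting all the other edges over $E_0$. Put
\[
(\Phi f)(\Gamma)=\sum_S(-1)^{|S|}f(\Gamma_S).
\]
This map preserves dimension vectors and fixes $[S_i]$. It is its own inverse, by inclusion-exclusion. It respects $\Delta$, because the sum over $S$ factors over a disjoint union.

Now substitute \eqref{prod} into $\Phi(f\cdot g)(\Gamma)$, and fix $A$. The sum over $S$ splits into sums over the edges inside $A^c$, inside $A$, and between them. The first two give $(\Phi f)(\Gamma|_{A^c})$ and $(\Phi g)(\Gamma|_A)$. In the third, each edge $\epsilon$ over $E_0$ contributes $1-c_\epsilon(A)$, which is the weight of the reversed edge. Hence $\Phi(f\cdot g)=\Phi f\cdot\Phi g$ in $\Hall_{Q'}$.
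\end{proof}

In particular $\Ker\rho$ depends only on $\Qb$, and we may orient $\Qb$ as we please.

\section{The Lie algebra of trees}\label{trees}

By \cite{Sz}, $\HQ$ is the enveloping algebra of the Lie algebra $\n_Q$ spanned by the connected nilpotent windings. Put $\fc=\rho(\n_+)\subset\n_Q$, so that the image of $\rho$ is $\U(\fc)$.

By a \emph{tree} we mean a winding whose underlying graph is a tree. An automorphism of a tree fixes a vertex, and is then trivial by the winding condition. The connected windings that are not trees span an ideal of $\n_Q$. The quotient $\ft$ has the trees as a basis, and \eqref{prod} gives
\begin{equation}\label{bracket}
[T,T']=T\tr T'-T'\tr T.
\end{equation}
Here $T\tr T'$ is the sum over all ways of adding one edge from a free slot of $T$ to a free slot of $T'$. We write $e_i$ also for the one-vertex tree over $i$.

\begin{lemma}\label{reduction}
The projection $\fc\to\ft$ is injective.
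\end{lemma}

\begin{proof}
We use the argument of \cite{BF,F}. Given a total order on the vertices of $\Gamma$, put $\theta_\epsilon=1$ if the source of $\epsilon$ precedes its target, and $\theta_\epsilon=0$ otherwise. Then $\rho(e_{i_1}\cdots e_{i_m})(\Gamma)$ is the sum of $\prod_\epsilon\theta_\epsilon$ over the orders whose $l$-th vertex lies over $i_l$ for all $l$.

Suppose that $\Gamma$ has a cycle. Going around it, we traverse a set $E_+$ of edges forwards and a set $E_-$ backwards. No order decreases at every step, so $\prod_{E_+}(1-\theta_\epsilon)\prod_{E_-}\theta_\epsilon=0$. It follows that
\[
\sum_{S\subset E_+}(-1)^{|S|}f(\Gamma\setminus S)=0\qquad\text{for all } f\in\operatorname{Im}\rho .
\]
By induction on the number of edges, $f$ is determined by its values on forests. An element of $\fc$ vanishes on disconnected windings, so it is determined by its values on trees.
\end{proof}

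From now on we regard $\fc$ as the subalgebra of $\ft$ generated by the $e_i$. Let $\mathfrak f$ be the free Lie algebra on the $e_i$, and let $\mathfrak r=\Ker(\mathfrak f\to\fc)$. We use the standard identifications
\[
\mathfrak r/[\mathfrak f,\mathfrak r]\simeq H_2(\fc)\simeq\operatorname{Tor}_2^{\U(\fc)}(\mathbb C,\mathbb C).
\]
A cycle $\sum x\wedge y$ corresponds to the relation $\sum[\tilde x,\tilde y]$ between lifts to $\mathfrak f$. A set of homogeneous elements of $\mathfrak r$ presents $\fc$, or equivalently $\U(\fc)$, exactly when it spans $H_2(\fc)$. There are finitely many Serre relations, so
\begin{equation}\label{criterion}
\Ker\rho\text{ is finitely generated}\iff\dim H_2(\fc)<\infty .
\end{equation}

\section{The complex of windings}\label{complex}

Regard the vertices and edges of a winding as anticommuting symbols, and attach to the winding their exterior product, taken in any order. Let $K$ be the span of these products, with isomorphic ones identified. It is graded by the dimension vector $\beta$ and by
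\[
\chi=\#\{\text{vertices}\}-\#\{\text{edges}\}.
\]
Disjoint union makes $K$ the free graded-commutative algebra on the span of the connected windings. Define
\[
\partial\omega=\sum_\epsilon\epsilon\wedge\omega,
\]
where $\epsilon$ runs over the edges that can be added between two free slots. Then $\partial^2=0$, and $\partial$ preserves $\beta$ and lowers $\chi$ by one.

We embed $\ft$ in $K$ as follows. Choose a root $v_0$ of a tree $T$, and let $\epsilon_v$ be the first edge on the path from $v$ to $v_0$. Send $T$ to
\[
v_0\wedge\bigwedge_{v\neq v_0}(\pm\,\epsilon_v\wedge v),
\]
with the sign $+$ exactly when $v$ is the target of $\epsilon_v$. Moving the root across an edge does not change this element, since $v_0\wedge\epsilon\wedge v_1=-v_1\wedge\epsilon\wedge v_0$. By rooting two trees at the ends of an added edge, we find
\begin{equation}\label{BV}
\partial(TT')=(\partial T)T'-T(\partial T')-T\tr T'+T'\tr T .
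\end{equation}

\begin{lemma}\label{closed}
The space $\fz=\{x\in\ft:\partial x=0\}$ is a Lie subalgebra containing $\fc$. The subspaces $\Lambda\fc\subset\Lambda\fz$ of $K$ are subcomplexes, on which $\partial$ is the Chevalley-Eilenberg differential.
\end{lemma}

\begin{proof}
For $x,y\in\fz$, equation \eqref{BV} gives $[x,y]=-\partial(xy)$, which is closed. Each $e_i$ is closed because $Q$ has no self-loops. An added edge meets at most two components, so the formula for two factors determines $\partial$ on all products of elements of $\fz$.
\end{proof}

\section{Injectivity and surjectivity of $\rho$}\label{inj}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Independence of the orientation was shown in section \ref{windings}. Injectivity in types $A$ and affine $A$ therefore follows from the equi-oriented cases, which are treated in \cite{Sz}.

Any other connected graph has a vertex $i$ meeting $v\geq3$ edges. Let $j_1,\dots,j_d$ be its distinct neighbours, and let $m_{jl}$ be the number of edges between $j$ and $l$. Consider the positive real root $\beta=s_is_{j_d}\cdots s_{j_1}(\alpha_i)$, where the $s_j$ are the simple reflections. Its coordinates are
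\[
\beta_{j_r}=m_{ij_r}+\sum_{r'<r}m_{j_rj_{r'}}\beta_{j_{r'}},\qquad \beta_i=\sum_rm_{ij_r}\beta_{j_r}-1 .
\]
Write $|\beta|$ for their sum. The number of edges in a winding of dimension vector $\beta$ is at most
\[
\sum_{r'<r}m_{j_rj_{r'}}\beta_{j_{r'}}+\sum_rm_{ij_r}\beta_{j_r}=(|\beta|-\beta_i-v)+(\beta_i+1)<|\beta|-1 .
\]
No such winding is connected, so $\rho$ kills the root space of $\beta$.

Surjectivity for trees is proved in \cite{Sz}. If $\Qb$ has a cycle, delete one edge from the cycle and regard the result as a tree $T$. The terms of $\partial T$ are distinct windings without automorphisms, and the cycle is one of them. Thus $\partial T\neq0$, and $T\notin\fc$ by Lemma \ref{closed}. Hence $\fc\neq\n_Q$, and $\rho$ is not surjective.
\end{proof}

\section{Quivers with at most one cycle}\label{onecycle}

In this section $\Qb$ is connected, has no multiple edges, and has at most one cycle. If there is a cycle $C$, we denote its length by $n$, orient it cyclically, and orient all other edges towards it.

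\begin{lemma}\label{quasi}
The inclusion $\Lambda\fz\subset K$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
If $\Qb$ is a tree, then every winding is a forest and $\Lambda\fz=K$. Otherwise each vertex of $Q$ has exactly one outgoing edge. A connected winding is then either a tree, or an oriented cycle covering $C$ with trees attached. Let $\mathfrak o\subset K$ be the span of those of the second kind, so that $K=\Lambda\ft\otimes\operatorname{Sym}\mathfrak o$.

Delete an edge from the cycle of such a winding $\Gamma$. The only edge that can be added to the resulting tree $T$ is the deleted one, so $\partial T=\pm\Gamma$. Thus $\partial:\ft\to\mathfrak o$ is surjective, with kernel $\fz$. Filter $K$ by the number of components; this filtration is finite in each degree $\beta$. The associated graded complex is the Koszul complex of $\ft\to\mathfrak o$, and its homology is $\Lambda\fz$.
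\end{proof}

Let $\mathcal C_{m,m'}$ be the \emph{chessboard complex}. It is spanned by the partial matchings between $m$ rows and $m'$ columns, with anticommuting edges. It is graded by the number of edges, and its differential adds an edge in all possible ways. Labelling the vertices of a winding gives
\begin{equation}\label{kunneth}
H(K_\beta)=\Big(\bigotimes_hH(\mathcal C_{\beta_{h'},\beta_{h''}})\otimes\sgn\Big)_{\mathcal S_\beta},\qquad \mathcal S_\beta=\prod_i\mathcal S_{\beta_i},
\end{equation}
where $\mathcal S_m$ is the symmetric group. We need only the following small part of what is known about these complexes \cite{FH}.

\begin{lemma}\label{chess}
Let $1\leq m\leq m'$.
\begin{enumerate}
\item If $H^k(\mathcal C_{m,m'})\neq0$, then $m+m'-2k\geq1$. The complex $\mathcal C_{1,1}$ is acyclic.
\item $H^m(\mathcal C_{m,m+1})$ is one-dimensional, and is spanned by any matching with $m$ edges. The group $\mathcal S_m$ acts on it trivially, and $\mathcal S_{m+1}$ acts by the sign.
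\item Antisymmetrization over any three rows is zero on $H^m(\mathcal C_{m,m+2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A perfect matching is, up to sign, the differential of the matching obtained by deleting one of its edges. This gives both assertions.

In degree $m$, write $[\sigma]$ for the matching given by an injection $\sigma$ from rows to columns, with its edges ordered by row. The homology in this degree is the quotient by the relations $\sum[\sigma]=0$, where $\sigma$ is fixed on all rows but one.

(2) Extend $\sigma$ to a permutation by adding a row. The relations say that $\sgn(\sigma)[\sigma]$ is independent of $\sigma$. A permutation of the columns therefore acts by its sign. A permutation of the rows acquires a second sign from reordering the edges.

(3) Fix the matching on the other rows, which leaves five columns. Antisymmetrizing gives the sum $u_S$ of the $[\sigma]$ that map the three rows onto a given $3$-subset $S$ of these columns. For each $2$-subset $S'$ we have $\sum_{S\supset S'}u_S=0$. After replacing $S$ by its complement, the matrix of this system is the adjacency matrix of the Petersen graph. Its eigenvalues are $3,1,-2$, so all the $u_S$ vanish.
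\end{proof}

\begin{theorem}\label{thm-one}
We have $\fc=\fz$, and $H_2(\fc)$ is finite-dimensional. If $\Qb$ is a tree or $n\geq5$, then $H_2(\fc)$ has a basis consisting of the Serre relations and the star elements with an odd number $d\geq3$ of rays.
\end{theorem}

\begin{proof}
Consider a non-zero summand of \eqref{kunneth} with $\beta\neq0$, in which the factor of $h$ has degree $k_h$. It has $\chi=|\beta|-\sum k_h$. Suppose first that the support of $\beta$ is connected. In the sums below, $h$ runs over the edges of the support.

\emph{The support is a tree.} Choose $i$ with $\beta_i$ maximal, and let $f(h)$ be the end of $h$ farther from $i$. Then
\[
\chi=\beta_i+\sum_h(\beta_{f(h)}-k_h)\geq\beta_i .
\]
If $\beta_i=1$, then $\beta=\alpha_i$ and $\chi=1$, since $\mathcal C_{1,1}$ is acyclic. So $\chi=2$ forces $\beta_i=2$ and $k_h=\beta_{f(h)}$ for all $h$. By Lemma \ref{chess}(1), $\beta$ then decreases strictly away from $i$. Hence $\beta=2\alpha_i+\alpha_{j_1}+\dots+\alpha_{j_d}$, where the $j_r$ are pairwise non-adjacent neighbours of $i$. By Lemma \ref{chess}(2), the tensor product in \eqref{kunneth} is a line on which $\mathcal S_2$ acts by $(-1)^{d+1}$. We get one class if $d$ is odd, and none if $d$ is even. The class is represented by $e_i\wedge\ad(e_{j_1})\cdots\ad(e_{j_d})e_i$.

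\emph{The support contains $C$.} For $h\in C$ put $\delta_h=\beta_{h'}+\beta_{h''}-2k_h$, which is at least $1$. Then
\[
\chi=\sum_{h\notin C}(\beta_{h'}-k_h)+\frac12\sum_{h\in C}\delta_h\geq\frac n2 .
\]
So $\chi\geq2$, and $\chi\geq3$ if $n\geq5$.

Suppose that $\chi=2$. Then $n\in\{3,4\}$, we have $\sum\delta_h=4$, and $k_h=\beta_{h'}$ for all $h\notin C$. We claim that some $i\in C$ has the following property: antisymmetrization over any three vertices above $i$ is zero on the tensor product of the factors of the two edges of $C$ at $i$.

If $n=4$, then all $\delta_h=1$. We take $i$ with $\beta_i$ minimal on $C$ and apply Lemma \ref{chess}(2). If $n=3$, the $\delta_h$ are $1,1,2$. Consider the vertex between the two edges with $\delta_h=1$. If $\beta$ takes equal values on the other two vertices, then the two factors at this vertex are both trivial or both sign representations, and the claim holds. Otherwise $\beta$ takes values $m,m+1,m+2$ on $C$, and parts (2) and (3) of the lemma apply to the vertex with value $m$. In every case the values of $\beta$ on $C$ are at most $\beta_i+2$. The same bound holds off $C$, since $\beta_{h'}=k_h\leq\beta_{h''}$ there.

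The factors of the edges off $C$ are in top degree, so they are spanned by individual matchings. Such matchings attach a copy of a subtree of $\Qb$ to each vertex above $i$. Let $M$ be the number of subtrees of $\Qb$. If $\beta_i>2M$, then three vertices above $i$ carry the same subtree. Permuting them together with their subtrees acts by the sign on the exterior product of all vertices and all edges off $C$. By the claim, the corresponding element vanishes in the coinvariants. Thus all entries of $\beta$ are at most $2M+2$.

\emph{Conclusion.} For disconnected support, $K_\beta$ is the tensor product of the complexes of the components. The only further classes with $\chi\leq2$ are therefore the $e_i\wedge e_j$ with $i,j$ non-adjacent. By Lemma \ref{quasi}, $H_1(\fz)$ is spanned by the $e_i$. So they generate the graded Lie algebra $\fz$, and $\fz=\fc$. The classes with $\chi=2$ now give $H_2(\fc)$. The classes $e_i\wedge e_j$ and the stars with $d=1$ are the Serre relations.
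\end{proof}

This proves Theorem \ref{main}(3). By \eqref{criterion} it also proves one direction of Theorem \ref{main}(2).

\begin{example}
For $D_4$ there is one star element with three rays. It is the highest root vector, as found in \cite{Sz}. For a vertex joined to five leaves there are ten such elements, and one further generator with five rays. A triangle with a pendant vertex has no star element with $d\geq3$, although $\rho$ is not injective. So some restriction on the length of the cycle is needed in Theorem \ref{main}(3).
\end{example}

\section{A family of cocycles}\label{cocycle}

Let $Q$ again be arbitrary. Let $\mathcal A$ be the free supercommutative algebra on finitely many pairs $(q_a,p_a)$, with $q_a$ odd and $p_a$ even, and on finitely many odd \emph{parameters}. Assign each pair to an edge of $Q$. Place one member of the pair at the target of this edge and call it $x_a$. Place the other at the source and call it $y_a$. For odd $f,g\in\mathcal A$, put
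\[
f\tr g=\sum_{a:\,x_a=q_a}\frac{\partial f}{\partial p_a}\frac{\partial g}{\partial q_a}-\sum_{a:\,x_a=p_a}\frac{\partial f}{\partial q_a}\frac{\partial g}{\partial p_a},
\]
where derivatives act from the left. Let $\int f$ be the coefficient of $\prod_aq_a$ in $f|_{p=0}$. It is a polynomial in the parameters.

For each $i\in I$ choose an odd element $H_i\in\mathcal A$. We require that it involve only parameters and variables placed at $i$, and that it have total degree at most one in the variables of each edge.

\begin{lemma}\label{ev}
There is a linear map $\ev:\ft\to\mathcal A_{\mathrm{odd}}$ with
\[
\ev(e_i)=H_i,\qquad\ev(T\tr T')=\ev(T)\tr\ev(T').
\]
Apart from parameters, $\ev(T)$ involves only variables belonging to free slots of $T$. The map
\[
B:\Lambda^2\fc\to\mathcal A,\qquad B(x\wedge y)=\int\ev(x)\ev(y)
\]
vanishes on Chevalley-Eilenberg boundaries.
\end{lemma}

\begin{proof}
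We define $\ev$ on all of $K$ by
\[
\ev(\epsilon_1\wedge\dots\wedge\epsilon_m\wedge v_1\wedge\dots\wedge v_r)=\mu\,D_{\epsilon_1}\cdots D_{\epsilon_m}(H_{v_1}\otimes\dots\otimes H_{v_r}).
\]
Here $H_v=H_i$ for $v$ over $i$, and $\mu$ is multiplication. For an edge $\epsilon$ over $h$ we put $D_\epsilon=\sum_a\partial_{x_a}^{(\epsilon'')}\partial_{y_a}^{(\epsilon')}$. The sum is over the pairs assigned to $h$, and the superscripts indicate tensor factors. The $D_\epsilon$ and the $H_v$ are odd, so with the Koszul sign rule $\ev$ is a well-defined algebra homomorphism.

By the degree condition, $D_\epsilon$ removes all variables of the two slots that it occupies. A second operator at either slot therefore gives zero. The Leibniz rule now yields
\[
\ev\circ\,\partial=\Big(\sum_a\partial_{q_a}\partial_{p_a}\Big)\circ\ev .
\]
The terms of $\partial(TT')$ whose new edge runs from $T$ to $T'$ add up to $-T\tr T'$. Their image is
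\[
\mu\sum_a\partial^{(2)}_{x_a}\partial^{(1)}_{y_a}(\ev T\otimes\ev T')=-\ev T\tr\ev T' .
\]
Finally $\int$ kills the image of every $\partial_{q_a}$. Hence $\int\circ\ev\circ\,\partial=0$, and the last assertion follows from Lemma \ref{closed}.
\end{proof}

\section{Quivers with two cycles}\label{twocycles}

By \eqref{criterion}, the following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{thm-two}
If $\Qb$ is connected, has no multiple edges, and has more than one cycle, then $H_2(\fc)$ is infinite-dimensional.
\end{theorem}

We will choose the $H_i$, and large elements $X,X'\in\fc$, so that $B(X\wedge X')\neq0$. We then turn $X\wedge X'$ into a homology cycle by applying a resultant. This only multiplies the value of $B$ by a non-zero number.

\subsection{Reduction to a subquiver}

If $\beta$ is supported on a full subquiver, then $H_2(\fc)_\beta$ can be computed in that subquiver. So it is enough to prove the theorem for one full subquiver.

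Let $C$ be a shortest cycle, of length $n\geq3$. Start with $Q^\circ=C$. As long as no vertex outside $Q^\circ$ has two neighbours in $Q^\circ$, add a vertex with one neighbour in $Q^\circ$. Then $Q^\circ$ remains a full subquiver with a single cycle. So we eventually find a vertex $w\notin Q^\circ$ with $k\geq2$ neighbours $z_1,\dots,z_k$ in $Q^\circ$. If any vertex has been added, then $k=2$. Otherwise the $z_s$ cut $C$ into $k$ arcs, each of length at least $n-2$. Thus
\[
k=2\qquad\text{or}\qquad k=n=3 .
\]

We replace $Q$ by the full subquiver on $Q^\circ$ and $w$. Identify the vertices of $C$ with $\Z/n$, and let edge number $j$ of $C$ be $j-1\to j$. Orient the other edges of $Q^\circ$ towards $C$, and write $i\to i^+$ for the edge leaving a vertex $i\in Q^\circ\setminus C$. Orient the edges at $w$ away from $w$. Let $P_s$ be the set of vertices on the path from $z_s$ to the first vertex $c_s$ of $C$ that it meets. Thus $P_s=\{z_s\}$ if $z_s\in C$.

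\subsection{Full trees}

Call a tree \emph{full} if none of its vertices outside the preimage of $C$ has a free outgoing slot. The part of a full tree over $C$ is a disjoint union of oriented paths, which we call \emph{segments}. Each segment has one free incoming slot over an edge of $C$, its \emph{entrance}, and one free outgoing slot, its \emph{exit}. The \emph{label} of such a slot is the number of that edge. For full trees, $T\tr T'$ is the sum over all ways of joining an exit of $T$ to an entrance of $T'$ with the same label.

Let $\gamma_{j,m}$ be the path over $C$ with $m\geq1$ vertices that starts over $j$. Its entrance has label $j$ and its exit has label $j+m$. If we identify it with the matrix $E_{j,j+m}\tau^m\in\mathfrak{gl}_n[\tau]$, then $\tr$ becomes matrix multiplication. The subalgebra $\fs\subset\fc$ generated by the $e_j=E_{j,j+1}\tau$ consists of all traceless linear combinations of these paths.

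For an entrance $\sigma$ of a full tree, let $l_\sigma$ be the operation that prolongs its segment backwards by $n$ vertices. For an exit $\sigma$, let $r_\sigma$ prolong its segment forwards by $n$ vertices. These operations commute with each other and preserve labels. Define linear operators on the span of the full trees by
\[
L_m=\sum_{\text{entrances }\sigma}l_\sigma^m,\qquad R_m=\sum_{\text{exits }\sigma}r_\sigma^m\qquad(m\geq1).
\]
Call $\phi\in\fc$ \emph{standard with $r$ segments} if it is a linear combination of full trees with $r$ segments, in which every entrance has label $1$ and every exit has label $0$.

\begin{lemma}\label{module}
Let $\phi$ be standard with $r$ segments. Then the $\fs$-module $\U(\fs)\phi\subset\fc$ consists of combinations of full trees with $r$ segments, and it is stable under all $L_m$ and $R_m$.
\end{lemma}

\begin{proof}
The adjoint action of $\fs$ only prolongs segments. So it preserves their number and commutes with $L_m$ and $R_m$. Since $n\geq3$, the label $2$ does not occur in $\phi$. Hence
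\[
L_m\phi=[\gamma_{1,nm}-\gamma_{2,nm},\phi],\qquad R_m\phi=-[\gamma_{0,nm}-\gamma_{2,nm},\phi],
\]
and both lie in $\U(\fs)\phi$.
\end{proof}

\subsection{The choice of the $H_i$}\label{choice}

Fix an even integer $N\geq n+\sum_s|P_s|$. Let $G=\{1,\dots,k\}\times\Z/N$, and let $\bar G=\{\bar g:g\in G\}$ be a disjoint copy. We call the elements of $G\cup\bar G$ \emph{colours}. Choose distinct positive real numbers $\lambda_g$, one for each colour, and put $t_g=\lambda_g^n$.

Let $\cV$ be the set of the $nN$ tuples
\[
\nu(\alpha,d)=\big((s,\alpha+sd)\big)_{s=1}^k\in G^k,\qquad\alpha\in\Z/N,\quad0\leq d<n .
\]
We call $d$ the \emph{level} of the tuple. Each colour of $G$ occurs exactly once at each level. Arrange $\cV$ in two lists, numbered $o=0,1$. List $o$ begins with $\nu(0,o),\dots,\nu(N-1,o)$. Append the remaining tuples so that both lists have length congruent to $1$ modulo $k-1$. For $k=3$ this is possible because $N$ is even.

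In each list, cut the terms after the first into consecutive \emph{blocks} $(\nu^2,\dots,\nu^k)$ of length $k-1$. To a block associate the tuple
\[
\big((1,d),\ \nu^2_2,\ \dots,\ \nu^k_k\big)\in G^k,\qquad d=\text{the level of }\nu^2 .
\]
Its first two entries determine $\nu^2$, so distinct blocks give distinct tuples. Let $\cW$ be the set of these tuples, and let $\cN$ be the disjoint union of $\cV$ and $\cW$. Then
\begin{equation}\label{count}
|\cV|=2+(k-1)|\cW| .
\end{equation}
For a block in list $o$, the colour $(1,d)$ occurs in a term of level $o$ that precedes the block. Indeed, if $d=o$ it occurs in the first term, and otherwise all terms of level $o$ precede the block.

Finally, for $1\leq s\leq k$ and $i\in P_s$, choose distinct colours $g(s,i)$ among the $(1,\alpha)$ with $n\leq\alpha<N$. They occur in no tuple of $\cW$.

We use two kinds of variables.
\begin{itemize}
\item For each colour $g$, a pair $x_{g,j},y_{g,j}$ on edge $j$ of $C$. The odd member is $x_{g,j}$ if $g\in G$, and $y_{g,j}$ if $g\in\bar G$.
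\item For each $a=(\nu,s)\in\cN\times\{1,\dots,k\}$ and each $i\in P_s$, a pair $q_{a,i},p_{a,i}$. It lies on the edge by which the path $w,z_s,\dots,c_s$ enters $i$, and $q_{a,i}$ is placed at the target. We call $a$ a \emph{wire through} the vertices of $P_s$.
\end{itemize}
All symbols $\xi$ below are distinct odd parameters. Each wire $a=(\nu,s)$ has several \emph{marks}. A mark of type $(g,g')$ is a monomial $\kappa\,q_{a,c_s}\,x_{g,c_s}\,y_{g',c_s+1}$, and the marks of $a$ are as follows.
\begin{itemize}
\item There is one \emph{principal} mark. If $\nu\in\cV$, it has type $(\nu_s,\bar\nu_s)$ and $\kappa=1$. If $\nu\in\cW$, it has type $(\nu_s,\nu_s)$ and $\kappa=\xi_a$.
\item For each $i\in P_s$ there is a mark of type $(g(s,i),g(s,i))$, with $\kappa=\xi_{a,i}$.
\end{itemize}
Put
\begin{align*}
H_w&=\sum_{\nu\in\cN}\xi_\nu\prod_sp_{(\nu,s),z_s},\\
H_i&=\sum_{a\text{ through }i}q_{a,i}\,p_{a,i^+}&&(i\in Q^\circ\setminus C),\\
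H_j&=\sum_{g\in G}\lambda_gx_{g,j}y_{g,j+1}-\sum_{g\in\bar G}\lambda_gx_{g,j}y_{g,j+1}+M_j&&(j\in C),
\end{align*}
where $M_j$ is the sum of all marks with $c_s=j$. These elements satisfy the conditions of section \ref{cocycle}.

Let $J$ be the ideal generated by the $q_{a,i}$. There are $N_0=|\cN|\sum_s|P_s|$ of these odd variables, so $J^{N_0+1}=0$. The evaluation of a full tree contains no $p_{a,i}$. On such elements, $\tr$ therefore respects the filtration by powers of $J$. If $F\in J^e$ is the evaluation of a combination of full trees, then modulo $J^{e+1}$ the definition of $\tr$ gives
\begin{equation}\label{rules}
\begin{aligned}
\ev(\gamma_{j,m})\tr F&\equiv\sum_g\lambda_g^m\,x_{g,j}\frac{\partial F}{\partial x_{g,j+m}},\\
F\tr\ev(\gamma_{j,m})&\equiv\sum_g\lambda_g^m\,y_{g,j+m}\frac{\partial F}{\partial y_{g,j}} .
\end{aligned}
\end{equation}
Here $g$ runs over all colours.

Let $\phi$ be standard, with $\ev\phi\in J^e$. Then $\ev$ maps $\U(\fs)\phi$ into $J^e$, and we call the class of an evaluation modulo $J^{e+1}$ its \emph{leading term}. Equation \eqref{rules} has two consequences for leading terms.
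\begin{enumerate}
\item[(a)] $L_m$ multiplies a monomial by the sum of $t_g^m$ over its factors $x_{g,j}$. Likewise $R_m$ multiplies it by the sum of $t_g^m$ over its factors $y_{g,j}$. The $t_g$ are distinct, so a polynomial in these operators isolates the terms with any prescribed multisets of $x$-colours and $y$-colours.
\item[(b)] $\fs$ acts through the map $\fs\to\bigoplus_g\mathfrak{sl}_n$ given by $\tau\mapsto\lambda_g$. This map is surjective, since the $t_g$ are distinct and non-zero. The summand $g$ acts on the $x_{g,j}$ by the vector representation, and on the $y_{g,j}$ by its dual.
\end{enumerate}

\subsection{Elements with prescribed leading terms}

Put
\[
\eta_g(j,j')=x_{g,j}y_{g,j}-x_{g,j'}y_{g,j'},\qquad\theta_{s,i}=\sum_{\nu\in\cN}\xi_{(\nu,s),i}\,q_{(\nu,s),i}.
\]

\begin{lemma}\label{elements}
There are elements $V_\nu$, $W_\nu$, $Z_{s,i}$ of $\fc$ with
\begin{align*}
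\ev V_\nu&\equiv\xi_\nu\prod_sx_{\nu_s,d}\,y_{\bar\nu_s,d}\pmod J&&(\nu\in\cV\text{ of level }d),\\
\ev W_\nu&\equiv\xi_\nu\prod_s\xi_{(\nu,s)}\,\eta_{\nu_s}(j_s,j')\pmod J&&(\nu\in\cW),\\
\ev Z_{s,i}&\equiv\theta_{s,i}\,\eta_{g(s,i)}(0,1)\pmod{J^2}&&(i\in P_s).
\end{align*}
For each $W_\nu$, the labels $j'$ and $j_s\neq j'$ may be prescribed arbitrarily. Each of these elements lies in a module $\U(\fs)\phi$ with $\phi$ standard. For $V_\nu$ and $W_\nu$, the element $\phi$ has $k$ segments. For $Z_{s,i}$, it has one segment and $\ev\phi\in J$.
\end{lemma}

\begin{proof}
By \eqref{rules}, the part of $\ev(\gamma_{1,m})$ that is linear in the $q_{a,i}$ is the sum, over all marks, of
\begin{equation}\label{linear}
\Big(\sum\lambda_g^{b}\lambda_{g'}^{b'}\Big)\,\kappa\,q_{a,c_s}\,x_{g,1}\,y_{g',1+m}.
\end{equation}
The inner sum runs over the vertices of the path above $c_s$, and $b,b'$ count the vertices before and after that vertex.

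The path $\gamma=\gamma_{1,2n-1}\in\fs$ is standard and passes over every vertex of $C$. So the linear part of $\ev\gamma$ is $\sum_aq_{a,c_s}\psi_a$, where $\psi_a$ is a combination of the monomials $\kappa\,x_{g,1}y_{g',0}$ of the marks of $a$, with all coefficients non-zero.

Put $\phi_i=\gamma$ for $i\in C$, and $\phi_i=[e_i,\phi_{i^+}]$ for $i\in Q^\circ\setminus C$. These elements are standard with one segment. For $i\notin C$ we have
\[
\ev\phi_i=\sum_{a\text{ through }i}q_{a,i}\,\frac{\partial\ev\phi_{i^+}}{\partial q_{a,i^+}} .
\]
Thus every term of $\ev\phi_i$ contains some $q_{a,i}$, and the linear part is the sum of $q_{a,i}\psi_a$ over the wires through $i$.

Now let $\phi=[\cdots[[e_w,\phi_{z_1}],\phi_{z_2}],\dots,\phi_{z_k}]$. An exit with label $0$ cannot be joined to an entrance with label $1$. So each bracket fills one of the $k$ slots of $w$, and $\phi$ is standard with $k$ segments. We have
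\[
\ev\phi=\sum_\nu\xi_\nu\sum_{\pi\in\mathcal S_k}\prod_s\frac{\partial\ev\phi_{z_{\pi(s)}}}{\partial q_{(\nu,s),z_s}}\equiv k_0!\sum_\nu\xi_\nu\prod_s\psi_{(\nu,s)}\pmod J,
\]
where $k_0$ is the number of $z_s$ on $C$. Indeed, modulo $J$ only those $\pi$ contribute that fix every $s$ with $z_s\notin C$.

For $\nu\in\cV$, exactly one term has $x$-colours $\{\nu_s\}$ and $y$-colours $\{\bar\nu_s\}$. For $\nu\in\cW$, exactly one term has both multisets equal to $\{\nu_s\}$, because the colours $g(s,i)$ do not occur in $\cW$. In each case it is the term formed from the principal marks of the wires $(\nu,s)$. We isolate it by (a) and Lemma \ref{module}. By (b), it generates an irreducible module, which is an outer tensor product of vector and dual representations in the first case, and of adjoint representations in the second. This module contains the required leading term, and we obtain $V_\nu$ and $W_\nu$.

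For $Z_{s,i}$, write $g=g(s,i)$. If $i\notin C$, the part of the leading term of $\ev\phi_i$ with both colours equal to $g$ is a non-zero multiple of $\theta_{s,i}\,x_{g,1}y_{g,0}$. We conclude by (a) and (b) as before. If $i=c_s$, we use instead the standard element $\gamma f(\tau^n)\in\fs$, where $f(t)$ is the product of $t-t_{g'}$ over all colours $g'$. Its evaluation lies in $J$. By \eqref{linear}, the part of its leading term with both colours equal to $g$ is
\[
\lambda_g^{2n-2}\,t_gf'(t_g)\,\theta_{s,i}\,x_{g,1}y_{g,0}.
\]
Since $f'(t_g)\neq0$, the same argument applies.
\end{proof}

For each list $o$ we now build an element of $\fc$. Start with $V_\nu$, where $\nu$ is the first term of the list. Take the blocks in order. For a block $(\nu^2,\dots,\nu^k)$ with associated tuple $\nu\in\cW$, replace the current element $Y$ by
\begin{equation}\label{step}
[\cdots[[W_\nu,Y],V_{\nu^2}],\dots,V_{\nu^k}].
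\end{equation}
In $W_\nu$ we take $j'=1-o$ and $j_1=o$, and for $s\geq2$ we take $j_s$ to be the level of $\nu^s$. Let $X'$ be the element obtained from list $1$. Let $X$ be obtained from the element of list $0$ by applying $(\ad Z_{s,i})^{|\cN|}$ for every pair $(s,i)$, in some fixed order.

\begin{lemma}\label{nonzero}
$B(X\wedge X')\neq0$.
\end{lemma}

\begin{proof}
The expression for $X$ has $N_0$ entries $Z_{s,i}$, each with evaluation in $J$. Since $J^{N_0+1}=0$, we may compute $\ev(X)\ev(X')$ from the leading terms in Lemma \ref{elements}.

We claim that at each stage the leading term of $\ev Y$ is, up to sign, the product of the leading terms of the $V$'s used so far and the parameters of the $W$'s used so far. Let $F_1,\dots,F_k$ be the leading terms for $Y,V_{\nu^2},\dots,V_{\nu^k}$ in \eqref{step}. They contain no even variables. So the leading term for \eqref{step} is a signed sum over the ways of applying the $k$ operators
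\[
x_{\nu_s,j_s}\frac{\partial}{\partial x_{\nu_s,j_s}}-x_{\nu_s,j'}\frac{\partial}{\partial x_{\nu_s,j'}}
\]
to distinct factors among $F_1,\dots,F_k$, multiplied by the parameters of $W_\nu$. No variable with label $j'=1-o$ occurs in these factors. The variable $x_{\nu_s,j_s}$ occurs in $F_s$ and in no other factor; for $s=1$ this follows from the observation after \eqref{count}. Hence exactly one term survives, and the claim follows.

The monomial obtained from list $0$ contains every $x_{g,0}$ with $g\in G$, and no $x_{g,1}$. So each $\ad Z_{s,i}$ multiplies the leading term by $\theta_{s,i}$. Moreover
\[
\theta_{s,i}^{|\cN|}=|\cN|!\prod_\nu\xi_{(\nu,s),i}\,q_{(\nu,s),i}.
\]
Therefore $\ev(X)\ev(X')$ is a non-zero multiple of the product of all parameters and all odd variables, each taken once.
\end{proof}

\subsection{The relation}

\begin{proof}[Proof of Theorem \ref{thm-two}]
List the entries $V$, $W$, $Z$ of the expressions for $X$ and $X'$, with repetitions, as $A_1,\dots,A_r$. Let $\mathcal Y_1,\dots,\mathcal Y_r$ be the modules of Lemma \ref{elements} that contain them. The bracketings define a linear map
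\[
\Psi:\mathcal Y_1\otimes\dots\otimes\mathcal Y_r\to\Lambda^2\fc,\qquad\Psi(A_1\otimes\dots\otimes A_r)=X\wedge X' .
\]
On $r$-fold tensor products of full trees, define
\[
\Omega=\prod_{\sigma,\sigma'}(l_\sigma-r_{\sigma'}).
\]
Here $\sigma$ runs over the entrances of all $r$ factors, and $\sigma'$ runs over the exits of the factors in the positions of the $V$'s. This polynomial is symmetric in the entrances of each factor and in the exits of each factor. So it is a polynomial in the operators $L_m$ and $R_m$ of the separate factors. By Lemma \ref{module}, it preserves $\mathcal Y_1\otimes\dots\otimes\mathcal Y_r$. Put
\[
\zeta=\Psi\,\Omega(A_1\otimes\dots\otimes A_r)\in\Lambda^2\fc .
\]

We show that $\zeta$ is a cycle. On a tensor product of full trees, the composite of $\Psi$ with the bracket is a signed sum of gluings. Each gluing joins $r-1$ distinct exits to entrances. Which gluings occur, and with which signs, is not affected by the operators $l_\sigma$ and $r_{\sigma'}$, because they preserve labels. By \eqref{count},
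\[
r=|\cV|+|\cW|+N_0=2+k|\cW|+N_0 .
\]
The factors in the positions of the $W$'s and $Z$'s therefore have only $r-2$ exits in total. So every gluing joins an exit $\sigma'$ of some $V$-factor to some entrance $\sigma$. Prolonging at $\sigma$ or at $\sigma'$ gives the same glued tree. Thus this gluing vanishes on multiples of $l_\sigma-r_{\sigma'}$, and in particular after applying $\Omega$. Hence $\partial\zeta=0$.

As in Lemma \ref{nonzero}, $B\circ\Psi$ depends only on leading terms. By (a), the leading term of each $\ev A_l$ is a joint eigenvector of the $L_m$ and $R_m$. All its $x$-colours lie in $G$, and for the $V$'s all $y$-colours lie in $\bar G$. So $B(\zeta)$ is $B(X\wedge X')$ times a product of numbers $t_g-t_{g'}$ with $g\in G$ and $g'\in\bar G$. Thus $B(\zeta)\neq0$, and $\zeta$ is not a boundary, by Lemma \ref{ev}.

Every homogeneous component of $\zeta$ has a degree $\beta$ with $\beta_w=|\cN|\geq N$. Since $N$ can be arbitrarily large, $H_2(\fc)$ is non-zero in infinitely many degrees.
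\end{proof}

\begin{remark}
For $D_4$, the kernel is generated by the one root space whose degree is not the dimension vector of an indecomposable representation over $\Fun$. In the situation of Theorem \ref{thm-two}, even all root spaces of this kind together do not generate the kernel.

To see this, take a homogeneous component of $\zeta$, of degree $\beta$, on which $B$ is non-zero. A pair of trees that contributes to $B$ has $|G|$ entrances and $|G|$ exits with each label. Hence $\beta$ has a constant value $m$ on $C$. Each segment of each factor passes over all of $C$, so $m$ is at least the total number of these segments. Off $C$, the vector $\beta$ consists of at most one path into $C$ for each segment, together with the copies of $w$. Attach these paths to distinct turns of $\gamma_{0,nm}$, and attach each copy of $w$ to its own copy of $z_1$. This gives a tree of dimension vector $\beta$, while $H_2(\fc)_\beta\neq0$.
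\end{remark}

\section{Further directions}\label{further}

\begin{enumerate}
\item For graphs with multiple edges we have decided injectivity and surjectivity, but not finite generation of the kernel. The kernel is zero for the Kronecker quiver. It is not finitely generated if some full subquiver satisfies the hypotheses of Theorem \ref{thm-two}. The other cases remain open. Both Lemma \ref{module} and the estimate $\chi\geq n/2>1$ in section \ref{onecycle} require $n\geq3$.
\item For a single cycle of length $3$ or $4$, formula \eqref{kunneth} determines the minimal relations, and the proof of Theorem \ref{thm-one} bounds their degrees. It would be useful to have expressions for them as simple as \eqref{star}.
\item Under the hypotheses of Theorem \ref{thm-one}, the equation $\partial x=0$ cuts out $\fc$ inside $\ft$. For quivers with two cycles we do not know equations for $\fc$, or its graded dimension.
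\end{enumerate}

\end{document}
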